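\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Newt}{\operatorname{Newt}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title[Kida's formula for graphs with positive $\mu$-invariant]{Kida's formula for graphs with positive $\mu$-invariant}
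\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell$ be a prime. Ray and Valli\`eres compared the Iwasawa invariants of a $\Z_\ell$-tower above a finite graph $X$ with those of its pullback along a Galois $\ell$-cover $Y/X$, assuming that $\mu_X=0$. We determine exactly which towers satisfy $\mu_Y=[Y:X]\mu_X$ and $\lambda_Y+1=[Y:X](\lambda_X+1)$ for all such covers: they are the towers whose $\mu$-invariant is the smallest one occurring above $X$. On every graph, this includes all towers outside finitely many explicit hyperplanes. For the latter towers we also obtain formulas for $\mu_Y$ and $\lambda_Y$ when $Y/X$ is an arbitrary finite cover. The proofs rest on a theorem stating that a twist by an integral local system of rank $k$ raises every Gauss norm of the Laplacian determinant to the $k$-th power.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

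The Riemann--Hurwitz formula says that the Euler characteristic of a compact Riemann surface is multiplied by the degree in a finite cover, up to a correction for ramification. Kida \cite{Kida} found that the minus $\lambda$-invariants of the cyclotomic $\Z_\ell$-extensions of CM fields obey the same rule in Galois $\ell$-extensions. His theorem has a hypothesis with no counterpart for surfaces, namely that the $\mu$-invariant is zero. For Selmer groups, where $\mu$ can be positive, Lim \cite{Lim} explained that a formula of the same kind would follow from the $\mathfrak M_H(G)$-conjecture of noncommutative Iwasawa theory.

This paper concerns the same hypothesis in graph theory. Fix a prime $\ell$ and a finite connected graph $X$ with $\chi(X)\neq0$. Let $X=X_0\leftarrow X_1\leftarrow\cdots$ be an unbranched $\Z_\ell$-tower, so that $X_n/X$ is a connected Galois cover with group $\Z/\ell^n\Z$. By work of Gonet \cite{Gonet} and of McGown and Valli\`eres \cite{MV}, the number $\kappa(X_n)$ of spanning trees satisfies
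\[
\ord_\ell\kappa(X_n)=\mu_X\ell^n+\lambda_Xn+\nu_X\qquad(n\gg0).
\]
We call a finite cover $Y/X$ \emph{disjoint} from the tower if all the graphs $Y_n=Y\times_XX_n$ are connected. They then form a $\Z_\ell$-tower above $Y$, with invariants $\mu_Y$ and $\lambda_Y$. By \emph{Kida's formula} we mean the pair of identities
\begin{equation}\label{kida}
\mu_Y=[Y:X]\,\mu_X,\qquad \lambda_Y+1=[Y:X](\lambda_X+1),
\end{equation}
or equivalently the estimate $\ord_\ell(\ell^n\kappa(Y_n))=[Y:X]\ord_\ell(\ell^n\kappa(X_n))+O(1)$.

Ray and Valli\`eres \cite[Theorem A]{RV} proved that if $Y/X$ is Galois of $\ell$-power degree, then $\mu_X$ and $\mu_Y$ vanish simultaneously, and that \eqref{kida} holds when they do. This was extended to branched towers by Kataoka \cite{Kat1}, to $\Z_\ell^d$-towers of weighted graphs by Adachi, Mizuno and Tateno \cite{AMT}, and to branched $\Z_\ell^d$-towers by Kataoka \cite{Kat2}. All these formulas assume that $\mu=0$ and that the cover is Galois of $\ell$-power degree. The first assumption excludes some graphs altogether. For instance, every $\Z_3$-tower above the complete bipartite graph $K_{3,4}$ has $\mu>0$.

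We find the exact range of validity of \eqref{kida}. Let $\mu_{\min}(X)$ be the least $\mu$-invariant of a $\Z_\ell$-tower above $X$. A tower is described by a homomorphism $\alpha:H_1(X,\Z)\to\Z_\ell$. We call it \emph{generic} if $\alpha(h)\ne0$ for every nonzero $h\in H_1(X,\Z)$ whose coefficients on the edges have absolute value at most $2$. Only finitely many hyperplanes are excluded, so the generic towers form a dense open set of full measure. An \emph{$\ell$-cover} is a connected cover, not necessarily Galois, whose monodromy group is an $\ell$-group.

\begin{lthm}[Theorem \ref{main}]\label{thmA}
Consider a $\Z_\ell$-tower above a connected graph $X$ with $\chi(X)\ne0$.
\begin{enumerate}
\item Let $Y/X$ be an $\ell$-cover disjoint from the tower. Then $\mu_X=\mu_{\min}(X)$ if and only if $\mu_Y=\mu_{\min}(Y)$, and these conditions imply \eqref{kida}.
\item If $\mu_X>\mu_{\min}(X)$, then \eqref{kida} fails for infinitely many cyclic $\ell$-covers disjoint from the tower.
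\item Every generic tower satisfies $\mu_X=\mu_{\min}(X)$.
\end{enumerate}
\end{lthm}

Thus Kida's formula holds for all $\ell$-covers disjoint from the tower precisely when $\mu_X$ is minimal, and this is the case for almost every tower on every graph. The theorem of \cite{RV} is contained in (1), since a vanishing $\mu$-invariant is minimal. For generic towers, the restriction to $\ell$-covers can be removed as well.

\begin{lthm}[Theorem \ref{general}]\label{thmB}
Let $X$ be a connected graph with $\chi(X)<0$, and let $Y/X$ be any finite connected cover. Then
\[
\mu_{\min}(Y)=[Y:X]\,\mu_{\min}(X).
\]
Moreover, a generic tower $\alpha$ attaches an integer $\lambda_\alpha(W)\ge0$ to each finite-dimensional simple representation $W$ of $\pi_1(X)$ over $\F_\ell$, with value $\lambda_X+1$ at the trivial representation, such that for every $Y/X$ disjoint from the tower,
\[
\mu_Y=[Y:X]\,\mu_X\qquad\text{and}\qquad\lambda_Y+1=\sum_{i=1}^s\lambda_\alpha(W_i).
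\]
Here $W_1,\dots,W_s$ are the composition factors of the permutation representation over $\F_\ell$ on a fiber of $Y/X$.
\end{lthm}

Some genericity is needed in Theorem \ref{thmB}, even when $\mu_X=0$ (Example \ref{ex3}). We also extend the formula of \cite{Kat2} for branched $\Z_\ell^d$-towers to positive $\mu$ (Theorem \ref{branched}).

As in \cite{RV}, which follows Sinnott \cite{Sin}, the formulas come from a congruence between power series. When $\mu>0$, both sides of the congruence in \cite{RV} are zero, and one must first divide by the right power of $\ell$. This is made possible by Theorem \ref{norm}, which concerns the determinant of the bundle Laplacian of Forman \cite{For} and Kenyon \cite{Ken}. That determinant has a variable $z_e$ for each directed edge, subject to $z_ez_{\bar e}=1$. We show that these relations can be dropped outside a suitable forest without disturbing the dominant term. Each remaining variable then has a coefficient matrix of rank one. For such matrices, commuting and noncommuting variables are known to give the same rank (Lov\'asz \cite{Lov}) and the same degree of the determinant (Hirai \cite[\S5]{Hir}), and we prove directly the variant of this principle that we need.

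Several other ideas have precedents. Theorem \ref{norm} is a nonarchimedean relative of Spier's theorem \cite{Spi}, which builds on \cite{LMST}, that the universal and maximal abelian covers of a graph have the same eigenvalues. The generic value of $\mu$ in a family of $\Z_\ell$-extensions goes back to Cuoco \cite{Cuo} and Monsky \cite{Mon}, and the estimate used for Theorem \ref{thmA}(2) is of the type found in \cite{Cuo}. Kleine and M\"uller \cite{KM} related the $\mathfrak M_H(G)$-property for uniform towers of graphs to the $\mu$-invariants of subtowers. The use of modular representations to compare $\lambda$-invariants is developed for Selmer groups by Greenberg \cite{Gre}.

\begin{remark}
The identity shown to fail in Theorem \ref{thmA}(2) is the one for $\mu$. The identity for $\lambda$ can fail too (Example \ref{ex2}). We do not decide whether the identity for $\lambda$ alone, imposed for all $\ell$-covers, forces $\mu_X$ to be minimal.
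\end{remark}

\emph{Organization:} Notation and background are in \S\ref{prelim}. The theorem on Gauss norms is proved in \S\ref{twisted}, and its consequences modulo $\ell$ are drawn in \S\ref{modl}. Theorems \ref{thmA} and \ref{thmB} are proved in \S\ref{results} and illustrated in \S\ref{examples}. Noncommutative and branched towers are treated in \S\ref{further}.

\section{Preliminaries}\label{prelim}

\subsection{Graphs, covers and voltage assignments}\label{graphs}
Our conventions are those of \cite[\S2]{RV}. Graphs are finite and may have loops and parallel edges. A graph $X$ has a vertex set $V_X$ and a set $\E_X$ of directed edges. An edge $e$ has origin $o(e)$, terminus $t(e)$ and inverse $\bar e\ne e$. Let $C_1(X)$ be the abelian group generated by $\E_X$ subject to $\bar e=-e$. It is free on any orientation of $X$, and the group of cycles $H_1(X,\Z)$ is a direct summand. Covers are unbranched except in \S\ref{branchedsec}.

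A \emph{voltage assignment} with values in a group is a family $U=(U_e)_{e\in\E_X}$ with $U_{\bar e}=U_e^{-1}$. A \emph{gauge transformation} replaces $U_e$ by $g_{o(e)}U_eg_{t(e)}^{-1}$ for some group elements $g_v$. Given a forest in $X$, one can make $U$ trivial on it by a gauge transformation. If $X$ is connected, multiplying voltages along closed paths identifies gauge classes of assignments with conjugacy classes of homomorphisms from $\pi_1(X)$.

Let $p:Y\to X$ be a cover of degree $k$, and number the vertices of each fiber. The lifts of an edge $e$ define a $k\times k$ permutation matrix $U_e$, whose $(i,j)$ entry is $1$ when a lift goes from the $i$-th vertex above $o(e)$ to the $j$-th vertex above $t(e)$. We call $U$ the \emph{permutation assignment} of $Y/X$. For $X$ connected, the image of $\pi_1(X)$ is the monodromy group, and reduction modulo $\ell$ gives a representation $W_{Y/X}$ of $\pi_1(X)$ on $\F_\ell^k$.

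Every $\Z_\ell$-tower above a connected graph $X$ is derived from a $\Z_\ell$-valued voltage assignment, that is, from a homomorphism $\alpha:C_1(X)\to\Z_\ell$. Only the restriction of $\alpha$ to $H_1(X,\Z)$ matters, and the layers are connected exactly when this restriction is nonzero modulo $\ell$. We then call $\alpha$ itself a tower. Its pullback along $p$ is derived from $\alpha\circ p$. See \cite[\S2.3 and \S3.1]{RV} for these facts. If $\chi(X)\neq0$, a tower exists if and only if $\chi(X)<0$, that is, if and only if $H_1(X,\Z)$ has rank at least $2$.

\subsection{Laplacian determinants and Iwasawa invariants}\label{iwasawa}
Let $X$ be a graph with an integer weight $a_v$ at each vertex. \emph{Unless stated otherwise, $a_v$ is the valency of $v$.} Take an independent variable $z_e$ for each directed edge, write $E_{u,v}$ for the matrix units, and put
\[
L=\diag(a_v)-\sum_{e\in\E_X}z_eE_{o(e),t(e)},\qquad \Phi=\det L\in\Z[z].
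\]
Imposing $z_ez_{\bar e}=1$ for all $e$ turns $\Z[z]$ into the group ring $\Z[C_1(X)]$, whose monomials we write as $z^h$. Let $\Theta=\Theta_X$ be the image of $\Phi$ in this ring. By the expansion of the determinant over permutations, each exponent occurring in $\Theta$ lies in $H_1(X,\Z)$ and has coefficients in $\{-1,0,1\}$.

\begin{definition}
If $\Theta_X\ne0$, then $m(X)$ denotes the least $\ell$-adic valuation of a coefficient of $\Theta_X$.
\end{definition}

For a Laurent polynomial $Q$, let $\alpha(Q)$ be the power series obtained by the substitution $z^h\mapsto(1+T)^{\alpha(h)}$. The series $(1+T)^c$, for $c\in\Z_\ell$, are linearly independent in $\F_\ell\llbracket T\rrbracket$. Indeed, finitely many distinct $c$ remain distinct modulo a large $\ell^n$, and $\F_\ell\llbracket T\rrbracket/(T^{\ell^n})\simeq\F_\ell[\Z/\ell^n\Z]$.

If $f$ is a nonzero power series over the integers of a finite extension of $\Q_\ell$, then $\mu(f)$ is the least valuation of a coefficient and $\lambda(f)$ is the first index at which it is attained. Both are additive on products. We normalize $\ord_\ell(\ell)=1$.

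\begin{theorem}[{\cite[Theorem 6.1]{MV}; see also \cite[\S2.4]{RV}}]\label{MVthm}
Let $\alpha$ be a tower above a connected graph $X$ with $\chi(X)\ne0$, and put $f_{X,\alpha}=\alpha(\Theta_X)$. Then $f_{X,\alpha}\neq0$, and the invariants of the tower are $\mu_X=\mu(f_{X,\alpha})$ and $\lambda_X=\lambda(f_{X,\alpha})-1$.
\end{theorem}

\subsection{Gauss norms}\label{gauss}
Let $K\supseteq\Q$ be a field with an absolute value extending $|\cdot|_\ell$, such that $|K^\times|=\ell^\Z$. Let $\mathcal O$ be its valuation ring. For a subset $F\subseteq\E_X$ stable under inversion, put
\[
R_F=K[z]/(z_ez_{\bar e}-1:e\in F).
\]
This is a polynomial ring in the $z_e$ with $e\notin F$ over a ring of Laurent polynomials, so it has a basis of monomials. We write $R=R_{\E_X}=K[C_1(X)]$. The \emph{degree} of a monomial $\prod z_e^{n_e}$ is $\sum n_ee\in C_1(X)$. The map $K[z]\to R_F$ only identifies monomials of the same degree.

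A \emph{system of radii} is a homomorphism $r:C_1(X)\to\R_{>0}$. A term with coefficient $c$ and degree $h$ is given the norm $|c|\,r(h)$. The Gauss norm $|Q|_r$ of $Q\in R_F$ is the largest norm of one of its terms. By Gauss's lemma, it extends to a nonarchimedean absolute value on the fraction field of $R_F$.

\section{Twisted Laplacian determinants}\label{twisted}

For a voltage assignment $U$ with values in $\GL_k(K)$, define
\[
\Theta_U=\det\Big(\diag(a_v)\otimes 1_k-\sum_{e\in\E_X}z_eE_{o(e),t(e)}\otimes U_e\Big)\in R .
\]
A gauge transformation conjugates this matrix, so it does not change $\Theta_U$.

\begin{theorem}\label{norm}
Let $X$ be a graph with arbitrary integer weights, and let $U$ be a voltage assignment with values in $\GL_k(\mathcal O)$. Then $|\Theta_U|_r=|\Theta|_r^k$ for every system of radii $r$.
\end{theorem}

Both sides are multiplicative over connected components, so we may assume that $X$ is connected. Both sides are also continuous in $r$ and $\ell$-adically continuous in the weights. This allows two more reductions.

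First, we may assume that $\log\ell$ and the numbers $\log r(e)$, for $e$ in an orientation, are linearly independent over $\Q$. Then
\begin{equation}\label{distinct}
\text{nonzero terms of different degrees have different norms.}
\end{equation}
Second, we may replace $a_v$ by $a_v+\ell^j$ with $j$ large, and so assume that each weight exceeds the valency. If $A$ is the adjacency matrix and $a=\diag(a_v)$, then the real matrix $(a-A)^{-1}=\sum_{n\ge0}(a^{-1}A)^na^{-1}$ has positive entries. Setting all $z_e=1$, we conclude that
\begin{equation}\label{nonzero}
\Phi\text{ and all entries of the adjugate of $L$ are nonzero in every }R_F .
\end{equation}
These assumptions remain in force in \S\ref{forestsec} and \S\ref{proofsec}, where we write $|\cdot|$ for $|\cdot|_r$.

\subsection{Reduction to a forest}\label{forestsec}
Call $F$ \emph{good} if the image of $\Phi$ in $R_F$ has exactly one term of maximal norm.

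\begin{proposition}\label{forest}
Some good set $F$ is the edge set of a forest.
\end{proposition}

Let $\partial_e=z_e\,\partial/\partial z_e$. These operators are always applied in $K[z]$ or $K(z)$, before any relation is imposed. The minors of $L$ have degree at most one in each variable, so $\partial_e$ selects their terms containing $z_e$.

\begin{lemma}\label{light}
Every cycle contained in $F$ has an edge $e$ such that $|\partial_e\partial_{\bar e}\Phi|<|\Phi|$ in $R_F$.
\end{lemma}

\begin{proof}
If the cycle is a loop $e$, then $z_e$ and $z_{\bar e}$ occur in a single entry of $L$, and $\partial_e\partial_{\bar e}\Phi=0$. So let the cycle have $n\ge2$ distinct vertices and $n$ distinct undirected edges. Fix one of its vertices $i$, and let $N_u$ be the $(i,u)$ entry of the adjugate of $L$. Up to sign, $N_u$ is the minor obtained by deleting row $u$ and column $i$.

Let $e$ be an edge with $t(e)=u$ which is not a loop. The variable $z_{\bar e}$ lies in row $u$, so it does not occur in $N_u$. Hence $\partial_eN_u$ is the sum of those terms of $N_u$ whose degree has coefficient $1$ at $e$. This description remains true in $R_F$, so $|\partial_eN_u|\le|N_u|$. Call $e$ \emph{dominant} if equality holds. By \eqref{distinct}, the terms of maximal norm of $N_u$ in $R_F$ share one degree. It is the degree of a monomial of $N_u\in K[z]$, and that monomial contains $z_e$ for every dominant $e$ ending at $u$. But it contains at most one variable from column $u$, and none if $u=i$. Thus at most one dominant edge ends at each vertex, and none ends at $i$.

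It follows that at most $n-1$ directed edges of the cycle are dominant. Choose an edge $e$ of the cycle, from $w$ to $u$ say, such that neither $e$ nor $\bar e$ is dominant. Put
\[
\theta=\frac{\partial_e\Phi}{\Phi},\quad
\theta'=\frac{\partial_{\bar e}\Phi}{\Phi},\quad
\eta=\frac{\partial_e\partial_{\bar e}\Phi}{\Phi},\quad
q=\frac{\partial_eN_u}{N_u},\quad
q'=\frac{\partial_{\bar e}N_w}{N_w}.
\]
We claim that
\begin{equation}\label{identity}
\eta=q\theta'+q'\theta-qq'.
\end{equation}
Write $L^{-1}=(g_{xy})$ over $K(z)$. Since $\partial_eL=-z_eE_{w,u}$ and $\partial_{\bar e}L=-z_{\bar e}E_{u,w}$, we have
\[
\theta=-z_eg_{uw},\qquad \partial_eg_{xy}=z_eg_{xw}g_{uy},\qquad \partial_{\bar e}g_{xy}=z_{\bar e}g_{xu}g_{wy}.
\]
Therefore $\eta=\theta\theta'+\partial_{\bar e}\theta=\theta\theta'-z_ez_{\bar e}g_{uu}g_{ww}$. Logarithmic differentiation of $N_u=\Phi g_{iu}$ and $N_w=\Phi g_{iw}$ gives
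\[
q-\theta=z_e\frac{g_{iw}g_{uu}}{g_{iu}},\qquad q'-\theta'=z_{\bar e}\frac{g_{iu}g_{ww}}{g_{iw}}.
\]
Hence $(q-\theta)(q'-\theta')=\theta\theta'-\eta$, which is \eqref{identity}. Multiplied by $\Phi N_uN_w$, it becomes an identity in $K[z]$. By \eqref{nonzero}, it therefore holds in the fraction field of $R_F$.

The difference $\partial_e\Phi-\partial_e\partial_{\bar e}\Phi$ is the sum of the terms of $\Phi$ whose degree has coefficient $1$ at $e$. So $|\theta-\eta|\le1$, and likewise $|\theta'-\eta|\le1$. Suppose that $|\eta|\ge1$. Then $|\theta|,|\theta'|\le|\eta|$. Since $|q|,|q'|<1$, every term on the right of \eqref{identity} has absolute value less than $|\eta|$, which is absurd. Hence $|\eta|<1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{forest}]
The set $\E_X$ is good by \eqref{distinct} and \eqref{nonzero}. Let $F$ be a minimal good set, and suppose that it contains a cycle. Take $e$ as in Lemma \ref{light}, and write
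\[
\Phi=\Phi_0+z_e\Phi_1+z_{\bar e}\Phi_2+z_ez_{\bar e}\Phi_3
=(\Phi_0+\Phi_3+z_e\Phi_1+z_{\bar e}\Phi_2)+(z_ez_{\bar e}-1)\Phi_3,
\]
where the $\Phi_j$ involve neither $z_e$ nor $z_{\bar e}$. Consider the last expression in $R_{F'}$, where $F'=F\smallsetminus\{e,\bar e\}$. The terms of its first summand correspond bijectively, with the same norms, to the terms of $\Phi$ in $R_F$. The second summand has norm $|\Phi_3|$, which is smaller than the norm of the first by the choice of $e$. So $F'$ is good, contrary to minimality.
\end{proof}

\subsection{Passage to higher rank}\label{proofsec}

\begin{lemma}\label{cycles}
Let $M$ be a square matrix over a field with a nonarchimedean absolute value. If all nonempty principal minors of $M$ have absolute value less than $1$, then so do all products $M_{i_1i_2}M_{i_2i_3}\cdots M_{i_ni_1}$ with $n\ge1$.
\end{lemma}

\begin{proof}
Regard pairs of indices as the arcs of a directed graph with loops. Let $\varrho$ be the largest geometric mean of the $|M_{ij}|$ along a simple cycle. A closed walk decomposes into simple cycles, so it suffices to show that $\varrho<1$.

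Suppose that $\varrho\ge1$. Give a walk the weight $\prod(|M_{ij}|/\varrho)$, the product being over its arcs. Closed walks have weight at most $1$. So the walks starting at $i$, including the empty one, have a maximal weight $w_i\geq1$, and $|M_{ij}|\le\varrho\,w_i/w_j$. Call an arc tight if equality holds. A cycle attaining $\varrho$ consists of tight arcs. Take a shortest cycle of tight arcs, of length $n$. Any other tight arc between its vertices would produce a shorter one. Hence, in the principal minor on its vertices, one term has absolute value $\varrho^n$ and all the others are smaller. This minor has absolute value $\varrho^n\ge1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{norm}]
Let $F$ be a good forest, and put $J=\E_X\smallsetminus F$. After a gauge transformation over $\mathcal O$, we may assume that $U_e=1$ for $e\in F$. We work over the fraction field of $R$, and congruences are modulo the maximal ideal of its valuation ring. Define a $J\times J$ matrix $B$ by
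\[
B_{e,e'}=-z_{e'}\,(L^{-1})_{t(e),o(e')}.
\]
For arbitrary square matrices $C_e$ of a common size, the identity $\det(1+MN)=\det(1+NM)$ gives
\begin{equation}\label{sylvester}
\det\Big(L\otimes1-\sum_{e\in J}z_eE_{o(e),t(e)}\otimes C_e\Big)
=\det(L\otimes1)\,\det\big(1+(B\otimes1)\diag(C_e)\big).
\end{equation}

First let the $C_e$ be independent scalar variables $c_e$. In $R_F$, write $\Phi=\sum_{I\subseteq J}\Phi_I$, where $\Phi_I$ collects the terms whose variables outside $F$ are exactly the $z_e$ with $e\in I$. The map $R_F\to R$ identifies no two monomials of $\Phi_I$, so it preserves the norm of each $\Phi_I$. As $F$ is good, one summand $\Phi_{I_0}$ has larger norm than all the others. The left side of \eqref{sylvester} is $\sum_I\Phi_I\prod_{e\in I}(1+c_e)$. Dividing by $\Theta=\sum_I\Phi_I$, we see that $\det(1+B\diag(c_e))$ has integral coefficients and that
\[
\det\big(1+B\diag(c_e)\big)\equiv\prod_{e\in I_0}(1+c_e).
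\]
Let $\Pi$ be the diagonal matrix with entries $1$ on $I_0$ and $0$ elsewhere. Comparing coefficients, we find that the principal minors of $B$ are integral and congruent to those of $\Pi$. For any matrix $M$, each principal minor of $M-\Pi$ is an integral linear combination of principal minors of $M$ (including the empty one), with coefficients independent of $M$. Apply this to $M=B$ and to $M=\Pi$. It shows that all nonempty principal minors of $B'=B-\Pi$ are congruent to $0$, so Lemma \ref{cycles} applies to $B'$.

Now take $C_e=U_e-1$, and write $C=\diag(C_e)$. The matrix $D=1+(\Pi\otimes1)C$ is block diagonal, with blocks $U_e$ or $1$, so it is invertible over $\mathcal O$. By \eqref{sylvester},
\[
\Theta_U=\Theta^k\det(1+N)\det D,\qquad N=(B'\otimes1)\,CD^{-1}.
\]
The $(e,e')$ block of $N$ is $B'_{e,e'}$ times a matrix over $\mathcal O$. Hence every cyclic product of entries of $N$ has absolute value less than $1$, and so does every nonempty principal minor of $N$. Therefore $|\det(1+N)|=1$, and $|\Theta_U|=|\Theta|^k$.
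\end{proof}

\subsection{Reduction modulo $\ell$}\label{modl}
We now drop the auxiliary assumptions made for the proof of Theorem \ref{norm}.

\begin{corollary}\label{content}
If $p:Y\to X$ is a cover of degree $k$ and $\Theta_X\ne0$, then $\Theta_Y\neq0$ and $m(Y)=k\,m(X)$.
\end{corollary}

\begin{proof}
Denote the edge variables of $Y$ by $y_\varepsilon$, and write $\Theta_Y=\sum c_hy^h$. Let $K$ be the fraction field of $\Q[C_1(Y)]$, with the Gauss norm of radii $1$. In the permutation assignment of $Y/X$, replace the entry $1$ belonging to each edge $\varepsilon$ by $y_\varepsilon$. This gives an assignment $U$ with values in $\GL_k(\mathcal O)$. Since $p$ preserves valencies, $\Theta_U=\sum c_hy^hz^{p(h)}$. Theorem \ref{norm} with $r=1$ now gives $\max_h|c_h|=\ell^{-km(X)}$.
\end{proof}

Let $X$ have arbitrary integer weights, assume that $\Theta\ne0$, and write $m=m(X)$. For $U$ with values in $\GL_k(\Z_\ell)$, put
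\[
P=\ell^{-m}\Theta,\qquad P_U=\ell^{-km}\Theta_U .
\]
By Theorem \ref{norm} with $r=1$, these have coefficients in $\Z_\ell$, and their reductions $\overline P$ and $\overline P_U$ modulo $\ell$ are nonzero. We write $\Newt$ for the Newton polytope, the convex hull of the exponents in $C_1(X)\otimes\R$.

\begin{proposition}\label{residual}
Let $\overline U$ be the reduction of $U$ modulo $\ell$.
\begin{enumerate}
\item The polynomial $\overline P_U$ depends only on the gauge class of $\overline U$.
\item If $\overline U$ is block upper triangular, with diagonal blocks $\overline{U'}$ and $\overline{U''}$, then $\overline P_U=\overline P_{U'}\overline P_{U''}$.
\item If $\overline U$ takes values in an $\ell$-subgroup of $\GL_k(\F_\ell)$, then $\overline P_U=\overline P^{\,k}$.
\item $\Newt(\overline P_U)=k\Newt(\overline P)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For each edge $e$ of an orientation, let $\mathbf U_e$ be a $k\times k$ matrix of indeterminates, and put $\mathbf U_{\bar e}=\mathbf U_e^{-1}$. Let $\mathcal A$ be the polynomial ring over $\Z$ in these indeterminates, and let $K$ be its fraction field, with the Gauss norm of radii $1$. The product $\delta\in\mathcal A$ of the $\det\mathbf U_e$ over the orientation has norm $1$, so $\mathbf U$ takes values in $\GL_k(\mathcal O)$. For large $n$, the coefficients of $\delta^n\Theta_{\mathbf U}$ lie in $\mathcal A$. By Theorem \ref{norm}, they lie in $\ell^{km}\mathcal A$. Thus the coefficients of $P_U$ are the values at $U$ of fixed elements of $\mathcal A[\delta^{-1}]$, and their reductions depend only on $\overline U$. Gauge transformations over $\F_\ell$ lift to $\Z_\ell$, so (1) follows.

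(2) By (1), we may choose a block triangular lift $U$. Then $\Theta_U=\Theta_{U'}\Theta_{U''}$.

(3) An $\ell$-subgroup of $\GL_k(\F_\ell)$ is conjugate to a group of upper unitriangular matrices. Apply (1) and (2).

(4) Let $w:C_1(X)\to\R$ be a homomorphism, and let $r=\exp(\epsilon w)$. For small $\epsilon>0$, the terms of $P_U$ with coefficient divisible by $\ell$ do not have maximal norm. Hence $\log|P_U|_r$ is $\epsilon$ times the maximum of $w$ on $\Newt(\overline P_U)$, and similarly for $P$. Since $|P_U|_r=|P|_r^k$, the two polytopes in (4) have the same support function.
\end{proof}

Suppose that $X$ is connected. Every finite-dimensional representation $W$ of $\pi_1(X)$ over $\F_\ell$ comes from an assignment $\overline U$, which can be lifted to $\Z_\ell$ edge by edge. We put $\overline P_W=\overline P_U$. By Proposition \ref{residual}, this is well defined, and it is the product of the polynomials attached to the composition factors of $W$.

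\section{Kida's formula for arbitrary $\mu$}

\subsection{Main results}\label{results}
In this section $X$ is connected, $\chi(X)<0$, the weights are the valencies, and $m=m(X)$. For a tower $\alpha$ and a representation $W$ as above, define
\[
\lambda_\alpha(W)=\ord_T\alpha(\overline P_W)\in\Z_{\ge0}\cup\{\infty\}.
\]
By Theorem \ref{MVthm}, we always have $\mu_X\ge m$. For the trivial representation $\mathbf 1$,
\begin{equation}\label{trivial}
\lambda_\alpha(\mathbf 1)=\begin{cases}\lambda_X+1&\text{if }\mu_X=m,\\ \infty&\text{if }\mu_X>m.\end{cases}
\end{equation}

\begin{lemma}\label{generic}
If $\alpha$ is generic, then $\lambda_\alpha(W)$ is finite for every $W$. In particular, a generic tower has $\mu_X=m$, and $\mu_{\min}(X)=m(X)$.
\end{lemma}

\begin{proof}
The group $\alpha(C_1(X))$ is finitely generated and torsion free, so it embeds in $\R$. Hence there is a homomorphism $w:C_1(X)\to\R$ with the same kernel as $\alpha$. The difference of two exponents of $\overline P$ is a cycle with coefficients of absolute value at most $2$, so $w$ takes distinct values on these exponents. Thus $w$ attains its maximum on $\Newt(\overline P)$ at a single point $h_0$.

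Let $k=\dim W$. By Proposition \ref{residual}(4), the maximum of $w$ on $\Newt(\overline P_W)$ is attained only at $kh_0$. This point is then a vertex, so it is an exponent of $\overline P_W$, and no other exponent has the same image under $\alpha$. The linear independence of the series $(1+T)^c$ gives $\alpha(\overline P_W)\ne0$. The last assertions follow from \eqref{trivial}, since generic towers exist.
\end{proof}

\begin{theorem}\label{general}
Let $p:Y\to X$ be a connected cover of degree $k$, and let $W_1,\dots,W_s$ be the composition factors of $W_{Y/X}$, listed with multiplicity.
\begin{enumerate}
\item We have $\mu_{\min}(Y)=k\,\mu_{\min}(X)$.
\item Suppose that $Y/X$ is disjoint from a tower $\alpha$. Then $\mu_Y=\mu_{\min}(Y)$ if and only if all $\lambda_\alpha(W_i)$ are finite. This is always so when $\alpha$ is generic, and it implies
\[
\mu_X=\mu_{\min}(X),\qquad\mu_Y=k\mu_X,\qquad\lambda_Y+1=\sum_{i=1}^s\lambda_\alpha(W_i).
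\]
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\chi(Y)=k\chi(X)<0$, part (1) follows from Corollary \ref{content} and Lemma \ref{generic}.

Let $U$ be the permutation assignment of $Y/X$. Specializing the variable of each edge $\varepsilon$ of $Y$ to $z_{p(\varepsilon)}$ turns $\Theta_Y$ into $\Theta_U$. Hence $f_{Y,\alpha\circ p}=\ell^{km}\alpha(P_U)$, and Proposition \ref{residual} gives
\[
\ell^{-km}f_{Y,\alpha\circ p}\equiv\prod_{i=1}^s\alpha(\overline P_{W_i})\pmod\ell .
\]
By Theorem \ref{MVthm}, we have $\mu_Y=km$ exactly when this product is nonzero, and then $\lambda_Y+1$ is its order at $T=0$. The constant vectors form a trivial subrepresentation of $W_{Y/X}$. So in that case $\lambda_\alpha(\mathbf 1)$ is finite, and $\mu_X=m$ by \eqref{trivial}. The assertion on generic towers is Lemma \ref{generic}.
\end{proof}

For the converse we use an explicit factorization. Let $\beta:C_1(X)\to\Z_\ell$ be a second tower, and let $p_n:Z_n\to X$ be its $n$-th layer. For a root of unity $\zeta$ of $\ell$-power order, let $Q_\zeta(T)$ be the image of $P$ under $z^h\mapsto\zeta^{\beta(h)}(1+T)^{\alpha(h)}$. The permutation assignment of $Z_n/X$ sends $e$ to the $\beta(e)$-th power of a cyclic shift of order $\ell^n$. Diagonalizing the shift gives
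\begin{equation}\label{cyclic}
f_{Z_n,\alpha\circ p_n}=\ell^{m\ell^n}\prod_{\zeta^{\ell^n}=1}Q_\zeta(T).
\end{equation}

\begin{theorem}\label{main}
Let $\alpha$ be a tower above $X$.
\begin{enumerate}
\item If $Y/X$ is an $\ell$-cover disjoint from $\alpha$, then $\mu_X=\mu_{\min}(X)$ if and only if $\mu_Y=\mu_{\min}(Y)$. When these conditions hold,
\[
\mu_Y=[Y:X]\,\mu_X\qquad\text{and}\qquad\lambda_Y+1=[Y:X](\lambda_X+1).
\]
\item There are cyclic covers $Z_n/X$ of degree $\ell^n$, disjoint from $\alpha$, such that
\[
\mu_{Z_n}=\ell^n\mu_{\min}(X)+O(n).
\]
If $\mu_X>\mu_{\min}(X)$, then \eqref{kida} fails for $Z_n/X$ for all large $n$.
\item If $\alpha$ is generic, then $\mu_X=\mu_{\min}(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For an $\ell$-cover, $W_{Y/X}$ has $[Y:X]$ composition factors, all trivial. So (1) follows from Theorem \ref{general} and \eqref{trivial}. Part (3) is in Lemma \ref{generic}.

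For (2), recall that $H_1(X,\Z)$ has rank at least $2$. The $\beta\in\Hom(H_1(X,\Z),\Z_\ell)$ that are linearly independent from $\alpha$ modulo $\ell$ form a nonempty open set, so one of them is generic. Extend it to $C_1(X)$, and let $Z_n$ be its layers. The pair $(\beta,\alpha)$ maps $H_1(X,\Z)$ onto $\Z/\ell^n\Z\times\Z/\ell^j\Z$ for all $n$ and $j$, so $Z_n/X$ is disjoint from $\alpha$. In particular, all $Q_\zeta$ are nonzero, by \eqref{cyclic} and Theorem \ref{MVthm}.

Put $g=\ell^{-m}f_{X,\beta}$. Then $Q_\zeta(0)=g(\zeta-1)$, and $\mu(g)=0$ because $\beta$ is generic. If $\zeta$ has order $\ell^j>1$ and $\varphi(\ell^j)>\lambda(g)$, then the term of index $\lambda(g)$ dominates in $g(\zeta-1)$. Hence
\[
0\le\mu(Q_\zeta)\le\ord_\ell g(\zeta-1)=\lambda(g)/\varphi(\ell^j).
\]
So, for each large $j$, the $\varphi(\ell^j)$ roots of order $\ell^j$ contribute at most $\lambda(g)$ to the $\mu$-invariant of the product in \eqref{cyclic}. This gives $\mu_{Z_n}=m\ell^n+O(n)$. If $\mu_X>m$, this is less than $\ell^n\mu_X$ for large $n$.
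\end{proof}

For the towers excluded from Theorem \ref{main}(1), the following inequality survives. Example \ref{ex2} shows that it is sharp in every degree.

\begin{proposition}\label{excess}
Suppose that $\mu_X>\mu_{\min}(X)$, and let $Y/X$ be an $\ell$-cover of degree $\ell^n$ disjoint from the tower. Then
\[
\mu_Y-\mu_{\min}(Y)\ge\mu_X-\mu_{\min}(X)+n .
\]
\end{proposition}

\begin{proof}
A subgroup of a finite $\ell$-group is joined to the whole group by a chain of subgroups, each normal of index $\ell$ in the next. So $Y/X$ is a composite of cyclic covers of degree $\ell$. The intermediate pullbacks are connected, being covered by connected graphs. By induction, we may assume that $Y=Z_1$ in \eqref{cyclic}. We have $\mu(Q_1)=\mu_X-m>0$. Each $Q_\zeta$ with $\zeta\ne1$ is congruent to $Q_1$ modulo $\zeta-1$, so $\mu(Q_\zeta)>0$. Thus the integer $\mu_Y-\ell m$ exceeds $\mu_X-m$. Finally, $\mu_{\min}(Y)=\ell m$ by Theorem \ref{general}.
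\end{proof}

\subsection{Examples}\label{examples}
We write $t=1+T$ and $\xi=t+t^{-1}-2=T^2/(1+T)$.

\begin{example}\label{ex1}
Let $\ell=3$ and $X=K_{3,4}$, with parts $\{u_1,u_2,u_3\}$ and $\{w_1,\dots,w_4\}$. Let $M$ be the $3\times4$ matrix of the variables of the edges $u_i\to w_j$, and let $M^*$ be its transpose with all entries inverted. Taking a Schur complement gives
\[
\Theta_X=3^4\det\big(4-\tfrac13MM^*\big)=3\det(12-MM^*).
\]
So every $\Z_3$-tower above $X$ has $\mu_X\ge1$. Let $\alpha$ be $1$ on $u_1\to w_1$ and $u_2\to w_2$, and $0$ on the other edges $u_i\to w_j$. Then
\[
f_{X,\alpha}=3\det\begin{pmatrix}8&-\xi-4&-t-3\\-\xi-4&8&-t-3\\-t^{-1}-3&-t^{-1}-3&8\end{pmatrix}=-42\,\xi(\xi+12).
\]
Hence $\mu_X=1=\mu_{\min}(X)$ and $\lambda_X=3$. By Theorem \ref{main}, every $3$-cover disjoint from $\alpha$ has $\mu_Y=[Y:X]$ and $\lambda_Y=4[Y:X]-1$.
\end{example}

\begin{example}\label{ex2}
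Let $X$ be the bouquet with $\ell^2$ loops, so that $m(X)=0$, and let $\alpha$ be $1$ on every loop of an orientation. Then $f_{X,\alpha}=-\ell^2\xi$, so $\mu_X=2$ and $\lambda_X=1$. Let $\beta$ be $1$ on one loop and $0$ on the others, and let $Y=Z_n$ with $n\geq1$. This cover is disjoint from $\alpha$, and
\[
Q_\zeta=-\ell^2\xi-(\zeta-1)(t-\zeta^{-1}t^{-1}).
\]
For $\zeta\ne1$ we get $\mu(Q_\zeta)=\ord_\ell(\zeta-1)$. So $\mu_Y=2+n$, and equality holds in Proposition \ref{excess}. If $\ell$ is odd, then $\lambda(Q_\zeta)=1$ for $\zeta\neq1$. Hence $\lambda_Y=\ell^n$, whereas \eqref{kida} would give $2\ell^n-1$.
\end{example}

\begin{example}\label{ex3}
Let $\ell$ be odd, and let $X$ be the bouquet with loops $s_0,\dots,s_\ell$. Let $\alpha$ be $1$ on $s_0$ and $s_1$, and $0$ on the other loops. Then $f_{X,\alpha}=-2\xi$ and $\mu_X=0$. Let $p:Y\to X$ be the double cover whose voltage is nontrivial on every loop except $s_0$. It is disjoint from $\alpha$, since its degree is prime to $\ell$. The sign character contributes the factor
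\[
(2-t-t^{-1})+(2+t+t^{-1})+4(\ell-1)=4\ell .
\]
So $f_{Y,\alpha\circ p}=-8\ell\xi$ and $\mu_Y=1$. Thus, for covers that are not $\ell$-covers, minimality of $\mu_X$ cannot replace genericity.
\end{example}

\section{Noncommutative and branched towers}\label{further}

\subsection{Growth in uniform pro-$\ell$ towers}
The growth formula of \cite[\S5]{RV} is the case $\mu_X=0$ of the following statement.

\begin{corollary}
Let $G$ be a uniform pro-$\ell$ group of dimension $d$, and let $Y^{(n)}/X$ be Galois covers with groups $G/G^{\ell^n}$. Suppose that $\chi(X)\neq0$ and that these covers are disjoint from a $\Z_\ell$-tower with $\mu_X=\mu_{\min}(X)$. Then the pullback of that tower to $Y^{(n)}$ has invariants
\[
\mu_n=\ell^{dn}\mu_X,\qquad\lambda_n=\ell^{dn}(\lambda_X+1)-1 .
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{main}(1) to $Y^{(n)}/X$, which has degree $\ell^{dn}$.
\end{proof}

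\subsection{Branched $\Z_\ell^d$-towers}\label{branchedsec}
Because Theorem \ref{norm} allows arbitrary weights, it also applies in the setting of \cite{Kat2}. Let $\Gamma\simeq\Z_\ell^d$. A possibly branched $\Gamma$-tower of connected graphs $X_n$ above $X$ is given by a $\Gamma$-valued voltage assignment $\alpha$ and closed inertia subgroups $I_v\subseteq\Gamma$. Let $X^\circ$ be the subgraph induced on the vertices with trivial $I_v$, each weighted by its valency \emph{in $X$}. Let $f_X^\circ\in\Z_\ell\llbracket\Gamma\rrbracket$ be the image of $\Theta_{X^\circ}$ under $z^h\mapsto\alpha(h)$, and put
\[
b_X=\sum_{v:\ I_v\simeq\Z_\ell}\#(\Gamma/I_v)_{\rm tors}.
\]
For nonzero $f\in\Z_\ell\llbracket\Gamma\rrbracket$, let $\ell^{m_0(f)}$ be the exact power of $\ell$ dividing $f$. Let $l_0(f)$ be the sum of the valuations of $\ell^{-m_0(f)}f$ modulo $\ell$ at the prime ideals $(\gamma-1)$ of $\F_\ell\llbracket\Gamma\rrbracket$ with $\gamma\in\Gamma\smallsetminus\Gamma^\ell$. Kataoka \cite[Theorem 1.1 and \S3.3]{Kat2} proves that $f_X^\circ\ne0$ and that
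\[
\ord_\ell\kappa(X_n)=(\mu_X\ell^n+\lambda_Xn)\ell^{(d-1)n}+O(\ell^{(d-1)n}),
\]
where
\begin{equation}\label{kataoka}
\mu_X=m_0(f_X^\circ),\qquad\lambda_X+\delta_{d,1}=l_0(f_X^\circ)+b_X .
\end{equation}

Let $G$ be a finite $\ell$-group, and consider a possibly branched $(G\times\Gamma)$-cover of $X$ all of whose finite layers are connected. Its quotient by $G$ is a $\Gamma$-tower above $X$, described by $\alpha$ and $(I_v)$. Its quotient by $\Gamma$ is a $G$-cover $p:Y\to X$, and the whole cover is a $\Gamma$-tower above $Y$. We assume condition $(\star)$ of \cite{Kat2}: the vertices of $X^\circ$ have trivial inertia in $G\times\Gamma$.

\begin{theorem}\label{branched}
In this setting, $\mu_X\ge m(X^\circ)$ and $\mu_Y\ge|G|\,m(X^\circ)$. If one of these is an equality, then so is the other, and
\[
\lambda_Y+\delta_{d,1}=|G|\,(\lambda_X+\delta_{d,1})-\big(|G|\,b_X-b_Y\big).
\]
Equality holds whenever $\alpha(h)$ is nontrivial for every nonzero $h\in H_1(X^\circ,\Z)$ with coefficients of absolute value at most $2$.
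\end{theorem}

\begin{proof}
A vertex outside $X^\circ$ has infinite inertia group in $G\times\Gamma$, and this group meets $\Gamma$ nontrivially. Together with $(\star)$, this gives $Y^\circ=p^{-1}(X^\circ)$. Above $X^\circ$ the whole cover is unbranched. So $Y^\circ/X^\circ$ is a weight-preserving unbranched cover derived from a $G$-valued assignment, and the $\Gamma$-valued assignment on $Y^\circ$ can be taken to be $\alpha\circ p$.

Let $U$ be the permutation assignment of $Y^\circ/X^\circ$, with values in the regular representation of $G$. Then $f_Y^\circ$ is the image of $\Theta_U$ in $\Z_\ell\llbracket\Gamma\rrbracket$. Put $m=m(X^\circ)$. By \S\ref{modl}, both $\ell^{-m}f_X^\circ$ and $\ell^{-|G|m}f_Y^\circ$ are integral, and Proposition \ref{residual}(3) gives
\[
\ell^{-|G|m}f_Y^\circ\equiv(\ell^{-m}f_X^\circ)^{|G|}\pmod\ell .
\]
As $\F_\ell\llbracket\Gamma\rrbracket$ is a domain, the two inequalities are equalities simultaneously, and then $l_0(f_Y^\circ)=|G|\,l_0(f_X^\circ)$. The formula follows from \eqref{kataoka}. Under the last hypothesis, $\alpha$ is injective on the exponents of $\Theta_{X^\circ}$. Since $\F_\ell[\Gamma]$ embeds in $\F_\ell\llbracket\Gamma\rrbracket$, we get $m_0(f^\circ_X)=m$.
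\end{proof}

For $\mu_X=0$, this is the formula of \cite[Theorem 1.2(2)]{Kat2}, with the ramification term written as $|G|\,b_X-b_Y$.

\end{document}
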